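# Pragmatic compression rates: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theocharous, Gavalakis and Kontoyiannis determined, within O(1) bits, the optimal code length for a memoryless source when the excess-length probability is exponentially small. They also gave a universal version. We prove the first result, with explicit constants, from a covariance identity and without any limit theorem. Using the Berry–Esseen inequality in place of that identity, the same argument recovers their achievability constant and improves their converse constants. The universal result then follows by summing a geometric series. This avoids their count of low-entropy strings, which we show is false in one case and prove in corrected form.

## 1. Results

### Setting

Let $P$ be a non-uniform distribution of full support on $A=\{1,\dots,m\}$. Entropy and relative entropy are in nats. The optimal rate $R_n^*(\varepsilon,P)$ is the infimum of the $R>0$ for which some injective $f:A^n\to\{0,1\}^*$ satisfies $P^n(\ell(f(x))\ge nR)\le\varepsilon$, where $\ell$ denotes length.

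Fix $\alpha\in(0,1)$, let $Q=P_\alpha$ be the distribution proportional to $P^\alpha$, and put
$$\beta=1-\alpha,\qquad H=H(Q),\qquad D=D(Q\|P),\qquad \varepsilon=e^{-nD}.$$
We have $dD/d\alpha=-\beta\operatorname{Var}_Q(\ln P)<0$. So $D$ takes each value in $(0,D(U\|P))$ exactly once, where $U$ is uniform. This is the setting of [1], with $\alpha^*=\alpha$ and $\delta=D/\ln2$.

Let $M=\min\{|E|:E\subseteq A^n,\ P^n(E^c)\le\varepsilon\}$. There are $2^{j+1}-1$ binary words of length at most $j$, so
$$nR_n^*(\varepsilon,P)=\lfloor\log_2M\rfloor.\tag{1}$$
A prefix constraint costs at most one more bit: encode $E$ by words of length $\lfloor\log_2M\rfloor+1$, and use a spare word as an escape prefix. The problem is therefore to bound
$$\Delta_n=\ln M-nH+\frac{\ln n}{2\beta}.$$

Let $\sigma^2>0$ and $\rho$ be the variance and third absolute central moment of $\ln P$ under $Q$. Put
$$B=\frac{\rho}{\sigma^3},\qquad L=\ln\frac{\max P}{\min P},\qquad c(a,b)=\ln\Big(\frac a\alpha+b\Big)+\frac\alpha\beta\ln\Big(\frac a\beta+b\Big).$$

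### Statements

**Theorem 1 (known source).**

(i) For all $n\ge1$, $\ \Delta_n\le c\big(\frac1{2\sigma},\frac L\sigma\big)$. With $w=2L+8\sigma$,
$$\Delta_n\ge-\frac{\ln2}\beta-w\qquad\text{whenever}\qquad\frac{\ln(2\sqrt n)}\beta+w\le\frac{\sigma\sqrt n}8 .$$

(ii) For all $n\ge1$, $\ \Delta_n\le c\big(\frac1{\sigma\sqrt{2\pi}},B\big)$. With $w=19\sigma(B+1)$,
$$\Delta_n\ge-\frac{\ln2}\beta-w\qquad\text{whenever}\qquad\sqrt n\ge\max\Big\{\frac3{\beta\sigma},\,30B\Big\}.$$

Since $\ln(2\sqrt n)\le2n^{1/4}$, the condition in (i) holds for $n\ge(8(2/\beta+w)/\sigma)^4$. Either part gives the main expansion [1, (4)] with explicit constants and an explicit threshold. Part (ii) implies [1, Theorems 3.1 and 3.2] with their exact constants, as we check in Section 4.

For the universal result, list $A^n$ in increasing order of type class size, breaking ties arbitrarily. Let $\phi_n$ give the $j$th string the $j$th binary word, of length $\lfloor\log_2j\rfloor$. This is the Type Size code of Kosut and Sankar [2], without its description of the support. It depends on neither $P$ nor $\alpha$.

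**Theorem 2 (universal code; [1, Theorem 5.1]).** For every $P$ and $\alpha$ there is a constant $K$ such that, for all $n\geq 1$,
$$P^n\Big(\ell(\phi_n(x))\ge\frac{nH}{\ln2}+\Big(\frac{m-2}2-\frac1{2\beta}\Big)\log_2n+K\Big)\le\varepsilon .$$

Finally, let $N_n(u)$ be the number of $x\in A^n$ whose empirical distribution satisfies $nH(\hat P_x)\le u$. We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds up to positive constant factors.

**Theorem 3 (low-entropy strings).** Let $0<h<\ln m$.

(a) Suppose $(m,h)\ne(3,\ln2)$. There are $\eta>0$ and $n_0$ such that
$$N_n(u)\asymp n^{(m-3)/2}e^u\qquad\text{for }n\ge n_0\text{ and }|u/n-h|\le\eta.$$
All constants depend only on $m$ and $h$.

(b) If $m=3$, then $N_n(n\ln2)\asymp2^n\sqrt{\ln n}$ as $n\to\infty$.

### Previous proofs and what is new

*Known source.* Expansions of this kind go back to Csiszár and Longo [3]. The converse in [1] combines a one-shot bound, the Neyman–Pearson lemma, a hypothesis-testing converse, the Berry–Esseen theorem, an $n$-dependent tilt and four Taylor expansions. The shortest earlier route I know is Nakiboğlu's hypothesis-testing lemma [4, Lemma 3.4], applied with a uniform alternative. It uses a fixed tilt, needs Berry–Esseen in both directions, and gives different constants.

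We keep the fixed tilt and the off-centre window of [4]. What is new is that **no normal approximation is needed**. Both halves of Theorem 1(i) come from one identity for a ramp function, and the proof uses nothing deeper than Hölder's inequality. Berry–Esseen is used only in part (ii), to match the Gaussian constants printed in [1].

*Universal code.* The proof in [1] orders strings by empirical entropy. It again moves the tilt, and it relies on a lattice-point estimate for $N_n$ that the authors call the most technical part of their paper. Ordering by type class size, which [2] analyses for fixed $\varepsilon$, lets us **replace that estimate by a geometric series**.

*A correction.* Theorems 4.1 and 4.6 of [1] assert the estimate in Theorem 3(a), and its upper half respectively, with no exception. Part (b) shows that **both fail for a ternary distribution $Q$ of entropy one bit**. Such a $Q$ can have full support, and it equals $P_{1/2}$ for $P\propto Q^2$. So the proof of the universal theorem in [1] does not cover every source and exponent. The proof below does.

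Theorems 1 and 2 are proved in Sections 2–5 and do not use Theorem 3.

## 2. Reduction to interval probabilities

Put $Y_i=-\ln P(x_i)-H-D$, $\ S=Y_1+\dots+Y_n$ and $s=\sigma\sqrt n$. Expectations $\mathbb E$ are under $Q^n$. The $Y_i$ are then i.i.d. with mean $0$ and variance $\sigma^2$. They take values in an interval of length $L$ that contains $0$.

The function $-\ln Q(x_i)$ equals $\alpha Y_i$ plus a constant, and its mean is $H$. Hence
$$Q^n(x)=e^{-nH-\alpha S},\qquad P^n(x)=\varepsilon e^{-nH-S}=\varepsilon e^{-\beta S}Q^n(x).\tag{2}$$

The next lemma combines two standard devices; compare [5, Lemma 47] for (a) and the one-shot converse of [6] for (b).

**Lemma 4.**

(a) Suppose $Q^n(S\in I)\le(a|I|+b)/\sqrt n$ for every closed interval $I$. Define $t$ by $e^{\beta t}=(a/\beta+b)/\sqrt n$. Then $P^n(S>t)\le\varepsilon$ and $\Delta_n\le c(a,b)$.

(b) If $Q^n(-T\le S\le-T')\ge2e^{-\beta T'}$, then $\ln M\ge nH-T$.

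*Proof.* (a) By Fubini's theorem,
$$\mathbb E[e^{-\beta(S-t)};S>t]=\int_0^\infty\beta e^{-\beta y}\,Q^n(t<S\le t+y)\,dy\le\frac{a/\beta+b}{\sqrt n}=e^{\beta t}.$$
By (2), this says that $P^n(S>t)\le\varepsilon$. The same calculation to the left of $t$ gives
$$M\le|\{S\le t\}|=e^{nH+\alpha t}\,\mathbb E[e^{\alpha(S-t)};S\le t]\le e^{nH+\alpha t}\,\frac{a/\alpha+b}{\sqrt n}.$$
Substitute the value of $t$ and use $1+\alpha/\beta=1/\beta$.

(b) By (2), the set $\{-T\le S\le-T'\}$ has $P^n$-mass at least $2\varepsilon$, and each of its strings has mass at most $\varepsilon e^{-nH+T}$. Any $E$ with $P^n(E^c)\le\varepsilon$ contains mass at least $\varepsilon$ of this set. So $|E|\ge e^{nH-T}$. ∎

Put $T_0=\beta^{-1}\ln(2\sqrt n)$, so that $2e^{-\beta T_0}=1/\sqrt n$. Both lower bounds in Theorem 1 say exactly that $\ln M\ge nH-(T_0+w)$.

## 3. Proof of Theorem 1(i)

The ramp function in the next proof comes from Stein's concentration inequality [7], which is an upper bound. The same identity also gives the lower bound we need.

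**Lemma 5.** For every closed interval $I$,
$$Q^n(S\in I)\le\frac{|I|+2L}{2s}.$$
If $I\subseteq[-s/8,s/8]$, then also
$$Q^n(S\in I)\ge\frac{|I|-2L}{8s}.$$

*Proof.* Let $z$ be the midpoint of $I$. For $v>0$, let $f(y)=\max\{-v,\min\{y-z,v\}\}$. Put $S'=S-Y_n$, and let $Y'$ be a further independent copy of $Y_1$. By symmetry, and since $\mathbb E[Y'f(S')]=0$,
$$\mathbb E[Sf(S)]=n\,\mathbb E\big[Y'\big(f(S'+Y')-f(S')\big)\big].$$
The variable in the last expectation lies in $[0,Y'^2]$. Both $S'$ and $S'+Y'$ are within $L$ of $S$. So this variable equals $Y'^2$ if $|S-z|\le v-L$, and it vanishes if $|S-z|>v+L$. As $Y'$ is independent of $S$,
$$s^2\,Q^n(|S-z|\le v-L)\ \le\ \mathbb E[Sf(S)]\ \le\ s^2\,Q^n(|S-z|\le v+L).\tag{3}$$

For the upper bound, take $v=|I|/2+L$ and use $\mathbb E[Sf(S)]\le v\,\mathbb E|S|\le vs$.

For the lower bound, take $v=|I|/2-L$. We may assume $v>0$, and then $L\le s$. Thus $\mathbb ES^4\le3s^4+L^2s^2\le4s^4$, and Hölder's inequality $(\mathbb ES^2)^3\le(\mathbb E|S|)^2\,\mathbb ES^4$ gives $\mathbb E|S|\ge s/2$.

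We have $yf(y)=v|y|$ for $|y|\ge s/8$, and $yf(y)\ge-v|y|$ for all $y$. So $yf(y)\ge v(|y|-s/4)$ everywhere, and $\mathbb E[Sf(S)]\ge vs/4$. Now apply (3). ∎

*Proof of Theorem 1(i).* By Lemma 5, Lemma 4(a) applies with $a=1/(2\sigma)$ and $b=L/\sigma$. If $w=2L+8\sigma$ and $T_0+w\le s/8$, then Lemma 5 also gives
$$Q^n(-T_0-w\le S\le-T_0)\ge1/\sqrt n.$$
So Lemma 4(b) applies with $T=T_0+w$ and $T'=T_0$. ∎

## 4. Proof of Theorem 1(ii), and the constants of [1]

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. The Berry–Esseen inequality for i.i.d. sums holds with constant $1/2$ [8]: for every real $y$, $|Q^n(S\le sy)-\Phi(y)|\le B/(2\sqrt n)$. Thus, for every interval $I$,
$$\Big|Q^n(S\in I)-\frac1s\int_I\varphi(y/s)\,dy\Big|\le\frac B{\sqrt n}.\tag{4}$$

*Proof of Theorem 1(ii).* By (4), Lemma 4(a) applies with $a=1/(\sigma\sqrt{2\pi})$ and $b=B$. For the lower bound, put $w=19\sigma(B+1)$ and apply Lemma 4(b) with $T=T_0+w$.

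* If $T\le2s$, take $T'=T_0$. Since $\varphi(2)>1/19$, the interval $[-T,-T_0]$ has probability at least $w/(19s)-B/\sqrt n=1/\sqrt n$.
* If $T>2s$, take $T'=s$. The interval $[-T,-s]$ has probability at least $\Phi(2)-\Phi(1)-1/30>0.1>2e^{-3}\ge2e^{-\beta s}$. ∎

**Comparison with [1].** In the notation of [1, Theorem 3.1], $\sigma_1=\alpha\sigma$, $\rho_1=\alpha^3\rho$, $\sigma_2=\beta\sigma$ and $\rho_2=\beta^3\rho$. The constant there is therefore exactly $c\big(\frac1{\sigma\sqrt{2\pi}},B\big)/\ln2$, and that theorem follows from (1).

In the notation of [1, Theorem 3.2], put $\Lambda=(1+q+r)\ln2$. The definitions there give
$$C\ge1+\frac\Lambda{\beta\ln2},\qquad\sqrt{N_0}\ge\frac{2\Lambda}{\beta\sigma^2},\qquad\Lambda\ge\ln2+\frac{\sigma^2+\rho}2+19\beta(B+1)\sqrt{\sigma^2+\rho}.$$
In particular $C\ln2\ge\ln2+(\ln2)/\beta+w$. This covers our constant together with the bit lost by rounding in (1).

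If $n>N_0$, then $\rho\ge\sigma^3$ and the AM–GM inequality give
$$\beta\sigma\sqrt n\ge\frac{2\ln2}\sigma+\sigma+\sigma^2\ge\frac{2\ln2}\sigma+2\sigma-\frac14\ge4\sqrt{\ln2}-\frac14>3,$$
$$\frac{\sqrt n}B\ge\sigma+\frac{38(B+1)}{\sqrt{B\sigma}}\ge\sigma+\frac{76}{\sqrt\sigma}\ge3\cdot38^{2/3}>30.$$
So our condition on $n$ holds, and [1, Theorem 3.2] follows.

## 5. Proof of Theorem 2

Write a type as a vector of counts $k=(k_1,\dots,k_m)$ with sum $n$. Put
$$\tau(k)=\frac{n!}{\prod_ik_i!},\qquad V(k)=nH(k/n)=\sum_ik_i\ln\frac n{k_i}.$$
Stirling's bound $j!\asymp\sqrt{j+1}\,(j/e)^j$, valid for all $j\ge0$, gives
$$\tau(k)\asymp\sqrt n\;e^{V(k)}\prod_i(k_i+1)^{-1/2}.\tag{5}$$
Also $V(k)\ge n\ln(n/k_{\max})$ and $k_{\min}\le n/m$, so
$$k_{\min}/k_{\max}\le e^{V(k)/n}/m.\tag{6}$$

**Step 1: the known-source code uses only small type classes.** If $x$ has type $k$, then (5) gives
$$\tau(k)\,Q^n(x)\asymp\sqrt n\;e^{-nD(k/n\|Q)}\prod_i(k_i+1)^{-1/2}\lesssim n^{-(m-1)/2}.$$
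Indeed, either every $k_i\ge nQ(i)/2$, or $D(k/n\|Q)$ is bounded away from zero.

Take $t$ from the proof of Theorem 1(i), so that $P^n(S>t)\le\varepsilon$ and $e^{\beta t}\asymp n^{-1/2}$. By (2), every string with $S\le t$ has $\tau(k)\le J$, for a number
$$J\asymp n^{-\frac{m-1}2-\frac\alpha{2\beta}}e^{nH}.$$

**Step 2: there are $O(n^{m-2}J)$ strings with $\tau(k)\le J$.** By (5), these types have $V(k)\le nH+O(\ln n)$. Since $H<\ln m$, (6) gives a fixed $\theta<1$ such that, for large $n$, they all satisfy $k_{\min}\le\theta k_{\max}$.

Group these types by the position $i$ of a largest count, the position $j$ of a smallest count, and the other $m-2$ counts. There are at most $m^2(n+1)^{m-2}$ groups.

Within a group, start from the type with the least $k_i$. The others are reached by repeatedly moving one unit from $k_j$ to $k_i$. Each move multiplies $\tau$ by $k_j/(k_i+1)\le\theta$. So a group accounts for at most $J(1+\theta+\theta^2+\cdots)=J/(1-\theta)$ strings.

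**Conclusion.** For large $n$, every string with $S\le t$ has position
$$O(n^{m-2}J)=O\big(n^{\frac{m-2}2-\frac1{2\beta}}e^{nH}\big)$$
in the list defining $\phi_n$. The other strings have total probability at most $\varepsilon$. Take logarithms, and enlarge $K$ to cover the finitely many remaining $n$. ∎

## 6. The corrected count: proof of Theorem 3

Constants now depend only on $m$ and $h$. We take $\eta$ small, $n$ large and $|u/n-h|\le\eta$. Call $k'=(k_3,\dots,k_m)$ the *tail* of $k$; for $m=2$ there is a single, empty tail. The formula for $V$ makes sense for real counts.

**Lower bound in (a).** Choose a full-support distribution $\pi$ with $H(\pi)=h$ and $\pi_1>\pi_2$. Moving a little mass between the first two coordinates gives full-support distributions $\pi^\pm$ with $H(\pi^-)<h<H(\pi^+)$.

Fix one of the $\asymp n^{m-2}$ tails with $|k_i-n\pi_i|\le\eta n$ for all $i\ge3$. As $k_1$ runs from $\lfloor n\pi_1^+\rfloor$ to $\lfloor n\pi_1^-\rfloor$, the value of $V$ passes from above $u$ to below $u$. Its steps are $O(1)$, since $k_1,k_2\asymp n$.

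So some type with this tail has $u-O(1)\le V\le u$. By (5) it has $\tau\gtrsim n^{-(m-1)/2}e^u$. Summing over the tails gives the lower bound.

**Summing over types with a fixed tail.** This step holds for every $(m,h)$. For an upper bound, we may assume $k_1\ge\dots\ge k_m$ by symmetry. Types with $V<nh/2$ contribute at most $n^{O(1)}e^{nh/2}$, which is negligible.

Call the remaining types with $V\le u$, and their tails, *relevant*. By continuity of entropy at a point mass, relevant types have $k_2\ge\kappa n$ for some fixed $\kappa\in(0,1/4)$. By (6), they have $k_m\le\theta k_1$ for some fixed $\theta<1$.

For a given tail, put
$$\nu=\frac{n-k_3-\dots-k_m}2,\qquad d=V(\nu,\nu,k')-u,\qquad g(y)=V(\nu,\nu,k')-V(\nu+y,\nu-y,k').$$
Then $V-u=d-g$. We have $g(0)=g'(0)=0$, and $g''(y)=\frac1{\nu+y}+\frac1{\nu-y}\asymp1/n$ for $0\le y\le\nu-\kappa n$. On this range $g'\asymp y/n$ and $g\asymp y^2/n$, so
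$$(\sqrt g)'\asymp n^{-1/2}.\tag{7}$$

Write $d^+=\max\{d,0\}$. Number the relevant types with this tail by $j=0,1,\dots$ in increasing order of $y$. By (7), the $j$th has $\sqrt g\ge\sqrt{d^+}+c_0j/\sqrt n$ for a constant $c_0>0$. Hence
$$\sum e^{V-u}\le e^{d-d^+}\sum_{j\ge0}\exp\Big(-2c_0j\sqrt{d^+/n}-c_0^2j^2/n\Big)\lesssim\sqrt{\frac n{1+|d|}}.$$
For $d\ge1$, the last bound uses the linear term in the exponent and $d=O(n)$. For $d<1$ it uses the quadratic term.

Put $\zeta=(1+|d|)/n$ and $\xi_i=(k_i+1)/n$. By (5), the relevant types contribute
$$\lesssim n^{(m-3)/2}e^u\,\Sigma,\qquad\text{where}\quad\Sigma=\frac1{n^{m-2}}\sum_{\text{relevant }k'}(\zeta\,\xi_3\cdots\xi_m)^{-1/2}.\tag{8}$$

**Upper bound in (a).** We show that $\Sigma=O(1)$. For $i\ge3$,
$$\frac{\partial d}{\partial k_i}=\ln\frac\nu{k_i},\qquad\frac{\partial^2d}{\partial k_i^2}=-\frac1{2\nu}-\frac1{k_i}\le-\frac1n.$$
For $m\ge3$ this has two consequences for relevant tails.

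* **(A)** If only $k_m$ varies, the $j$th smallest value of $\zeta$ is $\gtrsim j/n$. Indeed $\nu\ge(1+\theta^{-1})k_m/2$, so the slope of $d$ is bounded below by a positive constant.
* **(B)** If only $k_3$ varies, the $j$th smallest value of $\zeta$ is $\gtrsim(j/n)^2$. Indeed, by the second-derivative bound, $\{|d|\le\lambda\}$ is covered by two intervals of length $2\sqrt{n\lambda}$.

We repeatedly use the bound $n^{-1}\sum_{j=1}^{n+1}(j/n)^{-\gamma}=O(1)$ for fixed $0\le\gamma<1$.

If $m=2$, then $d=n\ln2-u\asymp n$, so $\Sigma=O(1)$.

If $m=3$ and $h\ne\ln2$, then $d/n$ is close to $\ln2-h\ne0$ when $\xi_3$ is small. Thus $\max\{\zeta,\xi_3\}\gtrsim1$, and $(\zeta\xi_3)^{-1/2}\lesssim\zeta^{-1/2}+\xi_3^{-1/2}$. By (A), $\Sigma=O(1)$.

If $m\ge4$, the AM–GM inequality with weights $4/9$ and $5/9$ gives
$$(\zeta\xi_m)^{-1/2}\le\zeta^{-7/8}+\zeta^{-1/5}\xi_m^{-9/10}.$$
For the first term, sum over $k_m$ first and use (A). For the second, sum over $k_3$ first. By (B) and the rearrangement inequality,
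$$\frac1n\sum_{k_3}\zeta^{-1/5}\xi_3^{-1/2}\lesssim\frac1n\sum_{j=1}^{n+1}(j/n)^{-9/10}=O(1).$$
In both cases the remaining factors have the form $\xi_i^{-\gamma}$ with $\gamma<1$. So $\Sigma=O(1)$, which proves (a).

**Proof of (b).** Let $m=3$, $u=n\ln2$ and $j=k_3$. For $1\le j\le n/3$,
$$d=j\ln\frac n{2j}+(n-j)\ln\frac n{n-j}\asymp j\ln\frac nj,$$
because the second summand lies in $[0,j]$. Grouping the values of $j$ by $i=\lfloor\ln(n/j)\rfloor$ gives
$$\Sigma\lesssim1+\sum_{1\le j\le n/3}\frac1{j\sqrt{\ln(n/j)}}\lesssim\sum_{1\le i\le\ln n}i^{-1/2}\lesssim\sqrt{\ln n}.$$
With (8), this is the upper bound.

For the lower bound, let $1\le j\le\sqrt n$, so that $d\asymp j\ln n=o(n)$. The interval $[\sqrt d,\sqrt{d+1}]$ has length $\asymp d^{-1/2}$. This is much larger than the spacing $\asymp n^{-1/2}$ of the values of $\sqrt g$ given by (7).

Hence there are $\gtrsim\sqrt{n/d}$ types with $k_3=j$ and $u-1\le V\le u$. By (5), each has $\tau\gtrsim2^n/\sqrt{nj}$. Therefore
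$$N_n(n\ln2)\gtrsim2^n\sum_{1\le j\le\sqrt n}\frac1{j\sqrt{\ln n}}\gtrsim2^n\sqrt{\ln n}.\qquad∎$$
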